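\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gk}{\Gamma_k^+}
\newcommand{\cGk}{\overline{\Gamma_k^+}}
\newcommand{\Sn}{\mathbb S}
\newcommand{\Rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Sharp Dimension Bounds beyond the Model Threshold\\
for Singular Sets of $\sigma_k$-curvature Metrics along Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<k<n/2$, and let $\Sigma$ be a closed subset of a closed Riemannian
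$n$-manifold whose complement carries a complete conformal metric with
Schouten tensor in $\cGk$. We prove that
\[
\dim_H(\Sigma\cap N)\le D_k(n,m)
\]
for every $m$-dimensional $C^1$ submanifold $N$. Here $D_k(n,m)$ is an
explicit algebraic number, which is less than $m$ exactly when $m$ exceeds
the model threshold $p_k(n)$. In particular $\Sigma$ is purely
$m$-unrectifiable for $m>p_k(n)$. For every such $m$ the bound is attained
by a complete metric of constant positive $\sigma_k$-curvature on the
complement of a Cantor set in an equator $\Sn^m\subset\Sn^n$.
\end{abstract}

\section{Introduction}

The Schouten tensor of a metric $g$ on a manifold of dimension $n\ge3$ is
\[
A_g=\frac1{n-2}\Bigl(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\Bigr).
\]
Let $\Gk=\{\lambda\in\Rr^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}$
be the G\aa rding cone. If $g=v^{-2}g_0$, then
\begin{equation}\label{eq:conformal}
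A_g=A_{g_0}+v^{-1}\nabla^2v-\tfrac12v^{-2}|\nabla v|^2g_0 ,
\end{equation}
so prescribing $\sigma_k(g^{-1}A_g)$ with $\lambda(g^{-1}A_g)\in\Gk$ is a
fully nonlinear elliptic problem for $v$ \cite{Via}. In the singular
$\sigma_k$-Yamabe problem one requires $g$ to be complete on the complement
of a closed set $\Sigma$, and a basic question is how large $\Sigma$ can be.

For $k=1$ the critical dimension is $(n-2)/2$. The upper bound goes back to
Schoen--Yau \cite{SY}; see Ma--Qing \cite{MQ} for general backgrounds.
Solutions singular along submanifolds were constructed by Mazzeo--Pacard
\cite{MP}, and more general closed sets were recently treated by Li--Zhang
\cite{LZ}.

From now on $1<k<n/2$. Two different thresholds are known in this range.
For arbitrary closed $\Sigma\subset\Sn^n$, Gonz\'alez \cite{Gon} proved
\begin{equation}\label{eq:gonzalez}
\dim_H\Sigma\le\frac{n-2k}2
\end{equation}
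when $\sigma_1\ge c>0$ and $\sigma_2,\dots,\sigma_k\ge0$. Related bounds
under other curvature conditions appear in \cite{CHY,LMQZ}. The second
threshold comes from the product
$\mathbb H^{p+1}\times\Sn^{n-p-1}$, which is conformal to
$\Sn^n\setminus\Sn^p$. Its Schouten spectrum is proportional to
$((-1)^{[p+1]},1^{[n-p-1]})$, where brackets denote multiplicities. This
vector lies in $\cGk$ exactly when $p\le p_k(n)$
\cite[Lemma~2.1]{LLM}. Here $p_k(n)=(n-2-d_{k,n})/2$, and $d_{k,n}$ is the
largest zero of the polynomial
$d\mapsto[t^k](1+t)^{(n+d)/2}(1-t)^{(n-d)/2}$. For instance
$p_2(n)=(n-\sqrt n-2)/2$. Espinal--Gonz\'alez \cite{EG} constructed
$\sigma_2$ solutions singular along submanifolds below this threshold.
Li, Liu and Ma \cite[Theorem~1.1]{LLM} then proved that $p\le p_k(n)$
whenever $\Sigma^p\subset\Sn^n$ is a closed smooth submanifold and
$\sigma_k(g^{-1}A_g)$ is a positive constant.

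Their theorem says that a submanifold of dimension $m>p_k(n)$ cannot be the
singular set. We determine how much of such a submanifold can be singular.
For an integer $1\le m\le n-2k$ put
\[
\lambda_m(s)=\bigl(-1,(-s)^{[m]},1^{[n-m-1]}\bigr),
\]
and let $s_m$ be the least nonnegative zero of the polynomial
$s\mapsto\sigma_k(\lambda_m(s))$. Define
\begin{equation}\label{eq:D}
D_k(n,m)=
\begin{cases}
m,& m\le p_k(n),\\[2pt]
m(1+s_m)/2,& p_k(n)<m\le n-2k,\\[2pt]
(n-2k)/2,& n-2k\le m\le n.
\end{cases}
\end{equation}
By Lemma~\ref{lem:algebra}, this definition is consistent, $D_k(n,m)<m$ for
all $m>p_k(n)$, and $D_k(n,m)<(n-2k)/2$ for $p_k(n)<m<n-2k$. For $k=2$,
\[
s_m=\frac{(n-m-1)(n-m-4)}
{m(n-m-2)+\sqrt{m^2(n-m)+m(n-m-1)(n-m-4)}} .
\]
For example, $p_2(9)=2$, and the values of $D_2(9,m)$ for $m=1,\dots,5$ are
\[
1,\qquad 2,\qquad \frac{9-\sqrt{21}}2\approx2.21,\qquad
4-\frac{2\sqrt6}3\approx2.37,\qquad\frac52 .
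\]

\begin{theorem}\label{thm:main}
Let $1<k<n/2$, let $(M^n,g_0)$ be a closed connected Riemannian manifold,
and let $\Sigma\subsetneq M$ be closed. Suppose that $g=v^{-2}g_0$ is a
smooth complete metric on $M\setminus\Sigma$ and that
$\lambda(g^{-1}A_g)\in\cGk$ near $\Sigma$. Then every embedded $C^1$
submanifold $N\subset M$ of dimension $m$, $1\le m\le n$, satisfies
\[
\dim_H(\Sigma\cap N)\le D_k(n,m).
\]
\end{theorem}

No curvature equation, conformal flatness, or regularity of $\Sigma$ is
assumed. The theorem of Li, Liu and Ma follows by taking $N=\Sigma$, and
\eqref{eq:gonzalez} by taking $N=M=\Sn^n$. The model threshold also extends
to rectifiable sets.

\begin{corollary}\label{cor:rect}
Under the hypotheses of Theorem~\ref{thm:main}, let $m>p_k(n)$ be an
integer. Then $\mathcal H^m(\Sigma\cap E)=0$ for every countably
$m$-rectifiable set $E\subset M$. In particular, a Lipschitz submanifold
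contained in $\Sigma$ has dimension at most $p_k(n)$.
\end{corollary}

The proof begins with $N=\Rr^m\subset\Rr^n$. We average $v$ over rotations
about $N$ and pair its Schouten tensor with a supporting functional of
$\cGk$ at $\lambda_m(s_m)$, placing the largest weight in the direction of
$\nabla v$. This gives a weighted $P$-Laplace inequality in $m+1$ variables.
Contraction along the gradient was used by Liu, Ma, Qing and Zhong
\cite{LMQZ}; the exponent $D_k(n,m)$ comes from giving separate weights to
the tangential and angular directions. Hardy's inequality then yields a
packing estimate. It persists, by compactness, at small scales on any $C^1$
submanifold, and can be iterated.

The bound is attained in its whole nontrivial range, already for the
constant curvature problem on the sphere.

\begin{theorem}\label{thm:sharp}
Let $1<k<n/2$, let $m$ be an integer with $p_k(n)<m\le n$, and let
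$\kappa>0$. There are a Cantor set $\Sigma$ in an equator
$\Sn^m\subset\Sn^n$ and a smooth complete conformal metric $g$ on
$\Sn^n\setminus\Sigma$ such that
\[
\dim_H\Sigma=D_k(n,m),\qquad
\lambda(g^{-1}A_g)\in\Gk,\qquad\sigma_k(g^{-1}A_g)\equiv\kappa .
\]
\end{theorem}

Two model factors explain the formula \eqref{eq:D}. The first is
$\dist(x,\Rr^m)^\gamma$ with $\gamma=2s_m/(1+s_m)$, whose Schouten spectrum
is a multiple of $\lambda_m(s_m)$. The second is the flat end $|x|^2$.
Completeness requires the exponent to be about $1$ on average. Our set
looks like $\Rr^m$ on a fraction $1/(2-\gamma)$ of the scales and like a
point on the others, so its dimension is $m/(2-\gamma)=m(1+s_m)/2$.

Section~2 contains the algebra, a calculus for continuous admissible
functions, and the consequences of completeness. Theorem~\ref{thm:main}
and Corollary~\ref{cor:rect} are proved in Section~3, and
Theorem~\ref{thm:sharp} in Section~4.

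\section{Preliminaries and basic estimates}

For symmetric matrices we write $X\succeq Y$ if $\lambda(X-Y)\in\cGk$. The
matrices $X\succeq0$ form a closed convex cone containing the positive
semidefinite ones. Its dual cone $\Gamma^*$ therefore consists of positive
semidefinite matrices, and $I\in\Gamma^*$. The diagonal of a symmetric
matrix is a convex combination of permutations of its spectrum. Hence
$L\in\Gamma^*$ if and only if $\lambda(L)$ pairs nonnegatively with every
vector in $\cGk$.

\subsection{Algebraic facts}

Since $\sigma_j(-x,1^{[n-1]})=\binom{n-1}j-x\binom{n-1}{j-1}$, every unit
vector $e$ satisfies
\begin{equation}\label{eq:rankone}
\lambda\bigl(\tfrac12I-(1+t)e\otimes e\bigr)\in\Gk
\qquad\text{for }t<\frac{n-2k}{2k}.
\end{equation}

\begin{lemma}\label{lem:algebra}
Let $1\le m\le n-2k$ and $q=n-m-1$.
\begin{enumerate}
\item[(i)] The number $s_m$ exists, $\lambda_m(s_m)\in\partial\Gk$, and
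$\lambda_m(s)\in\Gk$ for $0\le s<s_m$. Moreover $s_m=0$ if and only if
$m=n-2k$, and $s_m<1$ if and only if $m>p_k(n)$.
\item[(ii)] $ms_m\le\bigl(1-\frac{k-1}{n-m}\bigr)(n-m-2k)$.
\item[(iii)] If $m>p_k(n)$, there are $s'>s_m$ arbitrarily close to $s_m$
and $P\ge2$ such that, with $\alpha=ms'+P-1$, every symmetric matrix with
spectrum $(P-1,1^{[m]},(\alpha/q)^{[q]})$ belongs to $\Gamma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sigma_j(\lambda_m(0))=\binom qj-\binom q{j-1}$. If $m<n-2k$,
then $\lambda_m(0)\in\Gk$. The line $\lambda_m(s)$ leaves $\Gk$ at the first
zero of $\sigma_k$, and by convexity lies outside $\cGk$ afterwards. If
$m=n-2k$, then $\lambda_m(0)\in\partial\Gk$, and the derivative of
$\sigma_k(\lambda_m(s))$ at $0$ is $-m\sigma_{k-1}(\lambda_m(0))<0$. So in
both cases $\lambda_m(s)\notin\cGk$ for $s>s_m$. Since $\lambda_m(1)$ is
the product spectrum, (i) follows.

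(ii) Let $0\le s<s_m$ and $\mu(s)=((-s)^{[m]},1^{[q]})$. Then
$\mu(s)\in\Gamma_{k-1}^+$ and
$0<\sigma_k(\lambda_m(s))=\sigma_k(\mu(s))-\sigma_{k-1}(\mu(s))$. The
quotient $\sigma_k/\sigma_{k-1}$ is concave on $\Gamma_{k-1}^+$ \cite{HS}.
Comparing with its tangent line at $s=0$ gives
\[
1<\frac{\sigma_k}{\sigma_{k-1}}(\mu(s))
\le\frac{q-k+1}k-\frac{(q+1)ms}{k(q-k+2)},
\]
which implies (ii).

(iii) Choose a nonzero vector $l$, nonnegative on $\cGk$, with
$l\cdot\lambda_m(s_m)=0$. Its entries are nonnegative. The entries of
$\lambda_m(s_m)$ are nondecreasing, so rearranging $l$ in nonincreasing
order cannot increase the pairing, which thus remains zero. Averaging
within the blocks, we may take $l=(l_0,l_1^{[m]},l_2^{[q]})$ with
\[
l_0\ge l_1\ge l_2\ge0,\qquad ql_2-l_0=ms_ml_1 .
\]
Then $l_1>0$, since otherwise $l=0$. Add $\tau>0$ to all entries and divide
by $l_1+\tau$. The result has the stated form with
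\[
ms'=\frac{ms_ml_1+\tau(q-1)}{l_1+\tau}.
\]
Finally $q-1-ms_m=\sigma_1(\lambda_m(s_m))>0$, because
$\sigma_1\ge|\lambda|$ on $\cGk$. Hence $s'>s_m$, and $s'\to s_m$ as
$\tau\to0$.
\end{proof}

\subsection{Admissible functions on Euclidean domains}

For a smooth positive function $v$ on an open set $O\subset\Rr^n$ put
\[
S[v]=v^{-1}\nabla^2v-\tfrac12v^{-2}|\nabla v|^2I,\qquad A[v]=v^2S[v].
\]
Thus $A[v]=g^{-1}A_g$ for $g=v^{-2}|dx|^2$. We use the convexity of the
cone condition in $v$ (see \cite[Lemma~A.1]{LNW}) in a linearized form.
Since
\begin{equation}\label{eq:legendre}
\frac{|\nabla v|^2}{2v}
=\max_{\xi\in\Rr^n}\bigl(\xi\cdot\nabla v-\tfrac12|\xi|^2v\bigr),
\end{equation}
the condition $A[v]\succeq\mu I$ is equivalent to
\begin{equation}\label{eq:linear}
\tr(L\nabla^2v)-(\tr L)\bigl(\xi\cdot\nabla v-\tfrac12|\xi|^2v\bigr)
\ge\frac{\mu\tr L}v
\qquad\text{for all }L\in\Gamma^*,\ \xi\in\Rr^n .
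\end{equation}
For $\mu>0$, let $\cA_\mu(O)$ be the set of continuous positive functions
satisfying \eqref{eq:linear} in distributions. Let $\cA(O)=\cA_0(O)$ be the
set of continuous nonnegative functions satisfying it with right side zero.
We call the members of $\cA$ \emph{admissible}.

Membership in these classes is a local property. The constants and $|x|^2$
are admissible, and $\cA_\mu+\cA\subset\cA_\mu$. If $v\in\cA_\mu$, then
$tv(\cdot/r)\in\cA_{(t/r)^2\mu}$. The class $\cA_\mu$ is preserved by
isometries and by locally uniform limits (positive ones if $\mu>0$). By
Jensen's inequality it is also preserved by mollification and by averaging
over rotations. In particular, its members are locally uniform limits of
smooth positive members.

Throughout the paper we set
\[
\delta=\frac1{2k},\qquad
v_1\oplus v_2=(v_1^{-\delta}+v_2^{-\delta})^{-1/\delta}.
\]
The covariance computation below is of the kind used by Nayatani
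\cite{Nay}.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item[(i)] If $v_1,v_2$ are smooth and positive and $v=v_1\oplus v_2$, then
\[
S[v]\succeq(v/v_1)^\delta S[v_1]+(v/v_2)^\delta S[v_2].
\]
If $v_1\in\cA_\mu$, $\mu>0$, and $T$ is a constant with $v_1\le2T$, then
$v_1\oplus T\in\cA_{c\mu}$ with $c=c(k)>0$.
\item[(ii)] Let $O'\subset O$ be open, $v\in\cA_\mu(O)$ and
$v'\in\cA_\mu(O')$. Assume $\limsup v'\le v$ at each point of
$\partial O'\cap O$. Then the function equal to $\max\{v,v'\}$ on $O'$ and
to $v$ elsewhere belongs to $\cA_\mu(O)$.
\item[(iii)] Every $v\in\cA(\Rr^n)$ is subharmonic. If $y$ is an interior
point of a compact set $F$ and $v\le a|x-y|^2$ on $\partial F$, then the
same inequality holds on $\Rr^n\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=(v_1^p+v_2^p)^{1/p}$, $\pi_i=(v_i/v)^p$ and
$\zeta=\nabla\log(v_1/v_2)$. Differentiation gives
\[
S[v]=\pi_1S[v_1]+\pi_2S[v_2]
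+\pi_1\pi_2\bigl(\tfrac12|\zeta|^2I-(1-p)\zeta\otimes\zeta\bigr).
\]
As $\delta\le(n-2k)/(2k)$, the last term is $\succeq0$ for $p\ge-\delta$ by
\eqref{eq:rankone}. Taking $p=-\delta$ proves the first part of (i). It
gives $A[v_1\oplus T]\succeq((v_1\oplus T)/v_1)^{2+\delta}\mu I$ for smooth
$v_1\in\cA_\mu$, and the second part follows by mollification.

For $p>0$ we have $v\ge v_i$, so the identity shows that $v\in\cA_\mu$ if
$v_1,v_2\in\cA_\mu$. Letting $p\to\infty$, we see that $\cA_\mu$ is closed
under maxima. This proves (ii) with $v+\tau$ in place of $v$, because the
glued function then equals $v+\tau$ near $\partial O'$. Now let $\tau\to0$.

For (iii), take $L=I$. Then $v$ is subharmonic, and by approximation
$(v+\tau)^{-(n-2)/2}$ is superharmonic. Compare the latter function with
multiples of $|x-y|^{2-n}$ and let $\tau\to0$.
\end{proof}

Taking $v=0$ in (ii) shows that a continuous nonnegative function which is
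admissible off its zero set is admissible.

\subsection{The conformal factor near the singular set}

Here we assume the hypotheses of Theorem~\ref{thm:main}. We use the
following known fact: if $v^{-2}g_0$ is complete near a closed subset
$\Sigma$ of a compact manifold and has nonnegative scalar curvature near
$\Sigma$, then $v(x)\to0$ as $x\to\Sigma$. See \cite[Lemma~3.1]{MQ}, and
\cite[Proposition~8.1]{CHY} for the sphere. Thus $v$, extended by zero, is
continuous on $M$. Balls are taken with respect to $g_0$, and
\[
V(x,r)=\sup_{B(x,r)}v .
\]

\begin{lemma}\label{lem:factor}
\begin{enumerate}
\item[(i)] There are a constant $C_0\ge0$ and smooth positive functions
$v_\tau\ge v$ on $M$, converging uniformly to $v$ as $\tau\to0$, such that
\begin{equation}\label{eq:background}
\nabla^2v_\tau-\frac{|\nabla v_\tau|^2}{2v_\tau}g_0+C_0v_\tau g_0\succeq0 .
\end{equation}
\item[(ii)] For $0<t<n/2$, all $x\in M$ and all small $r$,
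\begin{equation}\label{eq:harnack}
r^{-n}\int_{B(x,2r)}v^{-t}\le C_tV(x,r)^{-t}<\infty .
\end{equation}
Moreover $V(x,2r)\le CV(x,r)$ and $r^{-n}\int_{B(x,r)}v\ge cV(x,r)$.
\item[(iii)] If $y\in\Sigma$ and $\theta>0$, then
$\liminf_{r\to0}r^{\theta-1}V(y,r)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $C_0$, the function $v$ satisfies \eqref{eq:background} on
$M\setminus\Sigma$. This follows from \eqref{eq:conformal} near $\Sigma$
and from compactness elsewhere. Let $f$ be smooth and convex, with $f=1$
on $[0,1/2]$ and $f(t)=t$ for $t\ge2$. Then $f\ge t$ and $0\le tf'\le f$.
For $v_\tau=\tau f(v/\tau)$, the left side of \eqref{eq:background} is
therefore at least $f'(v/\tau)$ times the same expression for $v$. Also
$v_\tau$ is constant near $\Sigma$.

(ii) The trace of \eqref{eq:background} shows that $u=v_\tau^{-(n-2)/2}$
satisfies $-\Delta u+Cu\ge0$. The weak Harnack inequality
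\cite[Theorem~8.18]{GT}, valid for exponents below $n/(n-2)$, gives
\eqref{eq:harnack} for $v_\tau$. The doubling inequality follows for
$v_\tau$, and hence for $v$. Since $M$ is connected and $v\not\equiv0$, it
implies $V(x,r)>0$. Fatou's lemma now gives \eqref{eq:harnack}. The last
assertion follows from the case $t=1$ and the Cauchy--Schwarz inequality.

(iii) Otherwise $V(y,r)\ge cr^{1-\theta}$ for small $r$. Summing
\eqref{eq:harnack} with $t=1$ over dyadic radii shows that
$v^{-1}\dist(\cdot,y)^{1-n}$ is integrable near $y$. So $v^{-1}$ is
integrable along some geodesic segment issuing from $y$. Start at a point
of this segment outside $\Sigma$ and move towards $y$ until $\Sigma$ is
reached. The resulting curve has finite $g$-length, which contradicts
completeness.
\end{proof}

The use of rays to exploit completeness follows \cite{MQ}. Note that
\eqref{eq:harnack} also holds for smooth positive admissible functions on
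a Euclidean ball $B(x,4r)$.

\section{The general dimension bound and rectifiable sets}

In the first two subsections $p_k(n)<m\le n-2k$, and we write
$D=D_k(n,m)=m(1+s_m)/2$ and $q=n-m-1$. Points of $\Rr^n$ are written
$(y,z)\in\Rr^m\times\Rr^{n-m}$, and $B_r=B(0,r)$.

\subsection{A packing inequality along a plane}

\begin{lemma}\label{lem:packing}
For every $\theta>0$ there is $C$ with the following property. Let $v$ be
smooth, positive and admissible on $B_8\subset\Rr^n$. Let $0<\rho\le1$,
and let $y_i\in\Rr^m\cap\overline{B_1}$ have mutual distances at least
$\rho$. Then, with $V(x,r)=\sup_{B(x,r)}v$,
\[
\sum_iV(y_i,\rho)^{-D}\le C\rho^{-2D-\theta}V(0,1)^{-D}.
\]
\end{lemma}

\begin{proof}
Take $s',P,\alpha$ from Lemma~\ref{lem:algebra}(iii) with
$m(s'-s_m)<\theta$, and put $D'=m(1+s')/2>D$. Let $\bar v$ be the average
of $v$ over the rotations of $z$. It is smooth, positive and admissible.
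We regard $\phi=\log\bar v$ as a function of $(y,r)$, where $r=|z|$.
Derivatives and integrals below refer to these $m+1$ variables, with $r>0$.

The matrix $S[\bar v]$ has two blocks,
\[
\nabla^2\phi+\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2I_{m+1}
\qquad\text{and}\qquad
\bigl(\phi_r/r-\tfrac12|\nabla\phi|^2\bigr)I_q .
\]
Let $\nu=\nabla\phi/|\nabla\phi|$, or any unit vector if $\nabla\phi=0$.
The matrix with blocks $I_{m+1}+(P-2)\nu\otimes\nu$ and $(\alpha/q)I_q$
belongs to $\Gamma^*$. Pairing it with $S[\bar v]$ gives
\[
\Delta\phi+(P-2)\nabla^2\phi(\nu,\nu)+\frac\alpha r\phi_r
\ge\Bigl(\frac{P-1+m+\alpha}2-(P-1)\Bigr)|\nabla\phi|^2
=D'|\nabla\phi|^2 .
\]
Since $P\ge2$, the field $|\nabla\phi|^{P-2}\nabla\phi$ is $C^1$, and
\begin{equation}\label{eq:plaplace}
\dv\bigl(r^\alpha|\nabla\phi|^{P-2}\nabla\phi\bigr)
\ge D'r^\alpha|\nabla\phi|^P .
\end{equation}

Let $0\le\chi\le1$ be a cutoff equal to $1$ for $|(y,r)|\le2$ and to $0$
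for $|(y,r)|\ge3$, and put $\zeta=\chi^n$. Multiply \eqref{eq:plaplace} by
$\bar v^{-D}\zeta^P$ and integrate. There is no boundary term at $r=0$,
because $\alpha>0$. We obtain
\[
(D'-D)\int r^\alpha\bar v^{-D}\zeta^P|\nabla\phi|^P
\le P\int r^\alpha\bar v^{-D}(\zeta|\nabla\phi|)^{P-1}|\nabla\zeta| .
\]
By H\"older's inequality, $h=\zeta\bar v^{-D/P}$ therefore satisfies
$\int r^\alpha|\nabla h|^P\le C\int r^\alpha\bar v^{-D}|\nabla\zeta|^P$.
As $\alpha-P+1=ms'>0$, Hardy's inequality in the variable $r$ gives
$\int r^{\alpha-P}h^P\le C\int r^\alpha|h_r|^P$. Thus
\[
\int r^{ms'-1}\bar v^{-D}\zeta^P
\le C\int r^{ms'-1}\bar v^{-D}\,r^P|\nabla\zeta|^P .
\]
For every $\tau>0$, Young's inequality gives
$r^P|\nabla\zeta|^P\le Cr^P\chi^{(n-1)P}\le\tau\zeta^P+C_\tau r^{nP}$. We
absorb the first term and use $r^{ms'-1+nP}\le Cr^q$ in the second. By
Jensen's inequality and \eqref{eq:harnack}, which applies since $D<n/2$,
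\[
\int_{|(y,r)|<2}r^{ms'-1}\bar v^{-D}
\le C\int_{|(y,r)|<3}r^q\bar v^{-D}
\le C\int_{B_3}v^{-D}\,dx\le CV(0,1)^{-D}.
\]
The sets $\{|y-y_i|<\rho/2,\ 0<r<\rho/2\}$ are disjoint, and
$\bar v\le V(y_i,\rho)$ on the $i$th one. So the left side is at least
$c\rho^{2D'}\sum_iV(y_i,\rho)^{-D}$. Since $2D'<2D+\theta$, the lemma
follows.
\end{proof}

\subsection{Proof of the bound for \texorpdfstring{$m\le n-2k$}{m at most n-2k}}

We return to the setting of Theorem~\ref{thm:main} and fix a compact set
$N_0\subset N$.

\begin{lemma}\label{lem:curved}
For every $\theta>0$ there is $C_1$ with the following property. For each
$\rho\in(0,1)$ there is $r_0>0$ such that
\[
\sum_iV(x_i,\rho r)^{-D}\le C_1\rho^{-2D-\theta}V(x,r)^{-D}
\]
whenever $r\le r_0$, $x\in N_0$, and the points $x_i\in N_0\cap B(x,r)$
have mutual distances at least $\rho r$.
\end{lemma}

\begin{proof}
Fix $\rho$, and suppose that the inequality fails for configurations
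$(x^\nu,r_\nu,x_i^\nu)$ with $r_\nu\to0$. Use normal coordinates at $x^\nu$
in which $T_{x^\nu}N=\Rr^m$, and dilate them by $r_\nu^{-1}$. The rescaled
metrics converge smoothly to the Euclidean one. By
Lemma~\ref{lem:factor}(ii), the functions $w_\nu=v/V(x^\nu,r_\nu)$ are
uniformly bounded on $B_9$, and their means over $B_1$ are at least a
constant $c>0$ independent of $\rho$.

Pass to a subsequence along which the number of points is constant,
$w_\nu\to w$ weakly-$*$ in $L^\infty(B_9)$, and
\[
x_i^\nu\to y_i,\qquad
V(x_i^\nu,\rho r_\nu)/V(x^\nu,r_\nu)\to V_i .
\]
The points $y_i$ are $\rho$-separated. They lie in
$\Rr^m\cap\overline{B_1}$ because $N$ is $C^1$. Also $w\le V_i$ almost
everywhere on $B(y_i,\rho)$, and the mean of $w$ over $B_1$ is at least $c$.

Fix $L\in\Gamma^*$ and $\xi\in\Rr^n$. Pair the rescaled form of
\eqref{eq:background} with $L$, in orthonormal frames converging smoothly
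to the standard frame. Apply \eqref{eq:legendre} and let $\tau\to0$. This
gives a linear distributional inequality for $w_\nu$, whose coefficients
converge smoothly to those on the left of \eqref{eq:linear}. Hence $w$
satisfies \eqref{eq:linear} with right side zero.

Mollify $w$ at a small scale $\tau$ and add $\tau$. The result is smooth,
positive and admissible on $B_8$. It is at most $V_i+\tau$ on
$B(y_i,\rho/2)$, and its supremum over $B_1$ is at least $c/2$.
Lemma~\ref{lem:packing}, applied with $\rho/2$, gives
\[
\sum_i(V_i+\tau)^{-D}\le C(\rho/2)^{-2D-\theta}(c/2)^{-D}.
\]
Letting $\tau\to0$, we reach a contradiction if
$C_1>C2^{2D+\theta}(c/2)^{-D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m\le n-2k$]
The case $m\le p_k(n)$ is trivial, so let $m>p_k(n)$. Fix
$\theta\in(0,1)$, choose $\rho$ with $C_1\le\rho^{-\theta}$, and put
$r_j=r_0\rho^j$. Let $\mathcal N_j$ be a maximal $r_j$-separated subset of
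$N_0$. The balls $B(x,r_j)$, $x\in\mathcal N_j$, cover $\mathcal N_{j+1}$.
Lemma~\ref{lem:curved} and induction therefore give
\[
\sum_{x\in\mathcal N_j}V(x,r_j)^{-D}\le Cr_j^{-2D-2\theta}.
\]
Consequently the set
$\mathcal N_j'=\{x\in\mathcal N_j:V(x,r_j)\le(2r_j/\rho)^{1-\theta}\}$ has
at most $Cr_j^{-D-(D+2)\theta}$ elements.

Let $y\in\Sigma\cap N_0$. By Lemma~\ref{lem:factor}(iii) there are
arbitrarily small $r$ with $V(y,r)\le r^{1-\theta}$. If
$2r_j\le r<2r_{j-1}$, then any $x\in\mathcal N_j$ with $y\in B(x,r_j)$
belongs to $\mathcal N_j'$. Hence, for every $J$, the set $\Sigma\cap N_0$
is covered by the balls $B(x,r_j)$ with $x\in\mathcal N_j'$ and $j\ge J$.
It follows that $\dim_H(\Sigma\cap N_0)\le D+(D+2)\theta$. Let $\theta\to0$
and exhaust $N$ by compact sets.
\end{proof}

\subsection{The remaining range and rectifiability}

For $m>n-2k$ we must extend \eqref{eq:gonzalez} to the setting of
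Theorem~\ref{thm:main}. We follow the integration by parts method of
\cite{Gon,TW}, applied to a power of the conformal factor as in \cite{GV}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m>n-2k$]
Fix $0<t<(n-2k)/(2k)$. Put $\phi=\log v_\tau$, $\psi=e^{-t\phi}$ and
\[
B=\nabla^2\phi-t\,d\phi\otimes d\phi+(C_0+1)g_0 .
\]
Constants will not depend on $\tau$. By \eqref{eq:background} and
\eqref{eq:rankone}, $B=B'+c|d\phi|^2g_0$ with $\lambda(B')\in\Gk$ and
$c>0$. Expanding $\sigma_j(B)$ in powers of $|d\phi|^2$ gives
\begin{equation}\label{eq:gain}
|d\phi|^2\sigma_{j-1}(B)\le C\sigma_j(B),\qquad1\le j\le k .
\end{equation}
The tensor $\widehat B=\psi B=-t^{-1}\nabla^2\psi+(C_0+1)\psi g_0$
satisfies
$|\nabla_a\widehat B_{bc}-\nabla_b\widehat B_{ac}|\le C|\nabla\psi|$.
Let $T_{j-1}=\partial\sigma_j/\partial\widehat B$ be its Newton tensor. It
is positive definite with trace $(n-j+1)\sigma_{j-1}(\widehat B)$. In an
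eigenbasis of $\widehat B$, with eigenvalues $\lambda$,
\[
(\dv T_{j-1})_b=\sum_{a\ne b}\sigma_{j-2}(\lambda|ab)
\bigl(\nabla_b\widehat B_{aa}-\nabla_a\widehat B_{ab}\bigr),
\]
where $\lambda|ab$ omits two entries and $\sigma_{-1}=0$. For
$2\le j\le k$ the numbers $\sigma_{j-2}(\lambda|ab)$ are positive, and
their sum over $a\ne b$ is a fixed multiple of $\sigma_{j-2}(\lambda)$.
Hence $|\dv T_{j-1}|\le C|\nabla\psi|\sigma_{j-2}(\widehat B)$.

Put $I_j=\int_M\psi^k\sigma_j(B)$. Multiply
$j\sigma_j(\widehat B)=\langle T_{j-1},\widehat B\rangle$ by $\psi^{k-j}$
and integrate by parts. Using \eqref{eq:gain} for the divergence term, we
find
\[
I_j\le C(k-j)\int_M\psi^k|d\phi|^2\sigma_{j-1}(B)+CI_{j-1},
\qquad1\le j\le k .
\]
For $j<k$ and any $\eps>0$ we have
$|d\phi|^2\le\eps|d\phi|^{2(k-j+1)}+C_\eps$. So \eqref{eq:gain} gives
$I_j\le\eps I_k+C_\eps I_{j-1}$ for every $\eps>0$. By induction on $j$,
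$I_{k-1}\le\eps I_k+C_\eps I_0$ for every $\eps>0$. Together with
$I_k\le CI_{k-1}$, this yields
\[
\int_M|\nabla\psi^{1/2}|^{2k}\le CI_k\le CI_0\le C\int_Mv^{-kt}<\infty .
\]
Letting $\tau\to0$, we conclude that $h=v^{-t/2}\in W^{1,2k}(M)$.

Choose $\beta$ with $n-2k-kt<\beta<n-2k$. For $y$ outside an
$\mathcal H^\beta$-null set we have
$\int_{B(y,r)}|\nabla h|^{2k}\le r^\beta$ for small $r$
\cite[\S2.4.3]{EvG}. By the Poincar\'e inequality on dyadic balls, the mean
of $h$ over $B(y,r)$ is then $O(r^{-(n-2k-\beta)/(2k)})$. Thus
$V(y,r)\ge cr^{(n-2k-\beta)/(kt)}$. This exponent is less than $1$, so
$y\notin\Sigma$ by Lemma~\ref{lem:factor}(iii). Therefore
$\dim_H\Sigma\le n-2k-kt$, and we let $t\to(n-2k)/(2k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Up to an $\mathcal H^m$-null set, $E$ is contained in countably many
$m$-dimensional $C^1$ submanifolds \cite[3.2.29]{Fed}. Each of them meets
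$\Sigma$ in a set of dimension at most $D_k(n,m)<m$.
\end{proof}

\section{Critical Cantor sets and optimality}

It suffices to prove Theorem~\ref{thm:sharp} for $p_k(n)<m\le n-2k$, since
the example for $m=n-2k$ serves for all larger $m$. Put
\[
\gamma=\frac{2s_m}{1+s_m}\in[0,1),\qquad D=D_k(n,m)=\frac m{2-\gamma}.
\]
We first solve an extremal problem with poles on a lattice. Its solution
determines the scales of the Cantor set and provides both a lower and an
upper bound for the conformal factor.

\subsection{The lattice problem}

For a large integer $j$ set
\[
\eta=j^{-5/4},\qquad R=\eta^{-1/\delta},\qquad
\eps=R^{-8/(1-\gamma)},\qquad
\Lambda=\eps\mathbb Z^m\cap\overline{B_1},\qquad d=\dist(\cdot,\Lambda).
\]
The three parameters are fixed powers of $j$, and $o(1)$ refers to
$j\to\infty$. The poles in the next lemma are inserted much as necks are in
the connected sum construction of \cite{GLW}.

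\begin{lemma}\label{lem:barrier}
Let $\beta>0$. For large $j$ there is $b\in\cA(\Rr^n)$ such that
\begin{enumerate}
\item[(i)] $b\le d^2$ on $\Rr^n$, and $b\ge(1-\eta)d^2$ on
$\{d\le\eps/R\}$;
\item[(ii)] $b\ge\eps^{2-\gamma+\beta}|x|^2$ for $|x|\ge20$;
\item[(iii)] $b\in\cA_\mu(\{d>\eps/R^2\})$ with
$\mu=\eps^{2(2-\gamma+\beta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\beta$ is small, and it is enough to prove (ii) and
(iii) with $\beta$ replaced by a fixed multiple of itself. The constants
$c,C$ may depend on $\beta$.

\emph{A factor concentrated along a disc.}
Choose a smooth convex function $\omega\ge0$ on $\Rr^m$ with
$|\nabla\omega|\le1$, $\omega=0$ for $|y|\le1$, and $\omega\ge1$ for
$|y|\ge3$. For $x=(y,z)$ put
\[
\varrho=(\eps^2+|z|^2+\omega(y)^2)^{1/2},\qquad
E=\Pi+\nabla\omega\otimes\nabla\omega ,
\]
where $\Pi$ is the projection onto the $z$ variables. Then
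$\eps\le\varrho\le\eps+d$ and $|\nabla\varrho|\le1$. Convexity and the
Cauchy--Schwarz inequality give
\[
\varrho\nabla^2\varrho+\nabla\varrho\otimes\nabla\varrho\ge E
\ge\nabla\varrho\otimes\nabla\varrho .
\]
On $B_{21}$ let $h=\Phi(\varrho)$, where
\[
\Phi(\varrho)=\varrho^{\gamma-\beta}\quad\text{if }\gamma>0,\qquad
\Phi(\varrho)=\exp(c_0\varrho^\beta)\quad\text{if }\gamma=0,
\]
and $c_0>0$ is small. Put $\tau=\varrho\Phi'/\Phi$ and
$\beta_0=\varrho\tau'/\tau$. Thus $(\tau,\beta_0)$ is $(\gamma-\beta,0)$ or
$(c_0\beta\varrho^\beta,\beta)$, and $\tau+\beta_0\le1$. Differentiating,
\[
S[h]\ge\tau\varrho^{-2}\bigl(X-\tfrac\tau2I\bigr),\qquad
X=E-(2-\beta_0-\tau)\nabla\varrho\otimes\nabla\varrho .
\]
We have $X\ge-(1-\beta_0-\tau)I$, and $X\ge\Pi$ as a quadratic form on
$(\nabla\varrho)^\perp$. By the min-max principle, the ordered eigenvalues
of $X-\frac\tau2I$ dominate the entries of
\[
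\bigl(-1+\beta_0+\tfrac\tau2,\ (-\tfrac\tau2)^{[m]},\
(1-\tfrac\tau2)^{[n-m-1]}\bigr).
\]
If $\gamma>0$, this vector is a positive multiple of
$\lambda_m(\tau/(2-\tau))$, which lies in $\Gk$ because
$\tau/(2-\tau)<s_m$. If $\gamma=0$, then $m=n-2k$ and the vector is close
to $(-1+\beta,0^{[m]},1^{[2k-1]})\in\Gk$. In both cases
\begin{equation}\label{eq:margin}
S[h]\succeq c\eps^\beta\varrho^{-2}I\qquad\text{on }B_{21}.
\end{equation}

\emph{Insertion of the poles.}
Put $\varsigma=\eps^{2\beta/\delta}$ and
$h_1=\varsigma\eps^2h/\Phi(\eps)$. On $\{d\le\eps/2\}$ we have
$\varsigma\eps^2\le h_1\le C\varsigma\eps^2$ and
$|\nabla^i\log h_1|\le C\eps^{-i}$ for $i=1,2$. Let $\chi\ge0$ be a cutoff
supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Define $b=0$ on
$\Lambda$, and elsewhere in $B_{21}$ put
\[
b^{-\delta}=h_1^{-\delta}
+\sum_{y\in\Lambda}\chi\Bigl(\frac{x-y}\eps\Bigr)|x-y|^{-2\delta}.
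\]
Where $d\ge\eps/2$ we have $b=h_1$. Where $\eps/4\le d\le\eps/2$ we have
$S[b]=S[h_1]+O(\eps^{2\beta-2})$, and the error is absorbed by
\eqref{eq:margin}. Where $0<d<\eps/4$ we have $b=h_1\oplus d^2$, and
Lemma~\ref{lem:calculus}(i) applies. Altogether,
\[
A[b]\succeq c\eps^\beta(b/h_1)^{2+\delta}(h_1/\varrho)^2I
\qquad\text{on }B_{21}\setminus\Lambda .
\]
For $d\ge\eps/4$ we have $b/h_1\ge c$ and
$h_1/\varrho\ge c\varsigma\eps^{2-\gamma+\beta}$. For
$\eps/R^2<d<\eps/4$ we have $h_1/\varrho\ge\varsigma\eps/2$ and
$(b/h_1)^{2+\delta}\ge cR^{-9}\ge c\eps^{2(1-\gamma)}$. This proves (iii)
in $B_{21}$.

For $d\ge\eps/4$ we have $b\le h_1\le C\varsigma\eps\varrho\le d^2$. For
$d<\eps/4$ the bound $b\le d^2$ is clear. If $d\le\eps/R$, then
\[
(d^2/b)^\delta=1+(d^2/h_1)^\delta\le1+\eta^2\eps^{-2\beta}=1+o(\eta),
\]
since $\beta$ is small. This proves (i) in $B_{21}$.

\emph{Extension to $\Rr^n$.}
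We have $h\ge1$ on $|x|=4$ and $h\le21$ on $|x|=20$. So the round factor
\[
h_2=\frac{\varsigma\eps^2}{17\Phi(\eps)}(1+|x|^2)
\]
is at most $h_1$ on the first sphere and exceeds $h_1$ on the second.
Replace $b$ by $\max\{h_1,h_2\}$ on $4\le|x|\le20$, and by $h_2$ for
$|x|\ge20$. Since $A[a(1+|x|^2)]=2a^2I$ for constants $a$, and
$h_2\le d^2$ for $|x|\ge4$, all assertions follow from
Lemma~\ref{lem:calculus}(ii).
\end{proof}

Define
\[
\mathcal F=\{v\in\cA(\Rr^n):v\le d^2\},\qquad
W=\sup_{v\in\mathcal F}v,\qquad a=R^{-2}\sup_{|x|\le R}W .
\]
The function $W$ plays the role of the multi-pole Green's function of
Li--Nguyen \cite{LN}. We shall not need its regularity.

\begin{lemma}\label{lem:cell}
For large $j$ the following hold.
\begin{enumerate}
\item[(i)] $a=\eps^{2-\gamma+o(1)}$. Moreover $W\le j^{o(1)}a|x|^2$ for
$|x|\ge1$, and $W\le a|x|^2$ for $|x|\ge R$.
\item[(ii)] There is $\psi\in\cA(\Rr^n)$ which belongs to
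$\cA_\mu(\{d>\eps/R^2\})$ with $\mu=j^{-3/2}a^2$ and satisfies
\[
\psi=(1+O(\eta))d^2\ \text{ for }d\le\eps/R,\qquad
\psi=(1+O(\eta))a|x|^2\ \text{ for }|x|\ge2R .
\]
\item[(iii)] If $v\in\cA(\Rr^n)$ and $v\le d^2$ on $\{d=\eps/R\}$, then
$(1-\eta)v\le W$ on $\{d\ge\eps/R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:barrier} gives $a\ge\eps^{2-\gamma+o(1)}$. Every
$v\in\mathcal F$ is at most $\eps^2$ on each ball $B(y,\eps)$,
$y\in\Lambda$, and $\#\Lambda\ge c\eps^{-m}$. Applying
Lemma~\ref{lem:packing} to smooth approximations of $v$, with $\rho=\eps$,
gives $(\sup_{B_1}v)^D\le C_\theta\eps^{m-\theta}$ for every $\theta>0$.
Since $m/D=2-\gamma$, Lemma~\ref{lem:calculus}(iii) shows that
$W\le\eps^{2-\gamma-o(1)}|x|^2$ for $|x|\ge1$. The same lemma gives the
remaining assertions.

(ii) We first show by reflection that
\begin{equation}\label{eq:reflection}
W(x)\ge W(x')\qquad\text{if }|x|\ge|x'|+2 .
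\end{equation}
Let $\iota$ be the reflection exchanging $x$ and $x'$. The closed
half-space $H$ of points at least as close to $x'$ as to $x$ contains
$\Lambda$. Hence $d\circ\iota\le d$ outside $H$. Given $v\in\mathcal F$,
the function equal to $v$ on $H$ and to $\max\{v,v\circ\iota\}$ outside $H$
belongs to $\mathcal F$ by Lemma~\ref{lem:calculus}(ii). This proves
\eqref{eq:reflection}.

Thus $W\ge aR^2$ on the sphere $|x|=R+2$. Take $b$ from
Lemma~\ref{lem:barrier}. By compactness of the sphere, a finite maximum
$\phi_0$ of members of $\mathcal F$ satisfies $\phi_0\ge b$ on $\Rr^n$ and
$\phi_0>(1-\eta)aR^2$ on this sphere. Let $\phi=\phi_0$ in $B_{R+2}$, and
outside put
\[
\phi=\max\Bigl\{\phi_0,\ (1-\eta)\frac{aR^2}{(R+2)^2}|x|^2\Bigr\}.
\]
Then $\phi$ is admissible. Set $\psi=\phi+\eta b$. Both asymptotic formulas
follow from (i), Lemma~\ref{lem:barrier}(i), and $1/R\le\eta$. Since
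$b\le\psi$, inequality \eqref{eq:linear} holds for $\psi$ on
$\{d>\eps/R^2\}$ with $\mu=\eta\eps^{2(2-\gamma+\beta)}$. If $\beta$ is
small, this is at least $j^{-3/2}a^2$ for large $j$.

(iii) Apply Lemma~\ref{lem:calculus}(iii) to $F=\{d\le\eps/R\}$ and each
$y\in\Lambda$. This gives $v\le d^2$ outside $F$. On $\partial F$ we have
$(1-\eta)v\le b$. So the function equal to $b$ on $F$ and to
$\max\{b,(1-\eta)v\}$ outside $F$ belongs to $\mathcal F$.
\end{proof}

\subsection{Equality at the critical dimension}

We use the following existence theorem for the Dirichlet problem
\cite[Theorem~4.1]{LN}; see also Guan \cite{Guan}. Let
$(\overline\Omega,\bar g)$ be a compact manifold with nonempty smooth
boundary. Suppose that $\lambda(\bar g^{-1}A_{\bar g})\in\Gk$ and
$\sigma_k(\bar g^{-1}A_{\bar g})>\kappa_0>0$ on $\overline\Omega$. Then
there is a conformal metric $g\le\bar g$, smooth in the interior and
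Lipschitz up to the boundary, such that $g=\bar g$ on $\partial\Omega$,
$\lambda(g^{-1}A_g)\in\Gk$ and $\sigma_k(g^{-1}A_g)=\kappa_0$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We work on $\Sn^n=\Rr^n\cup\{\infty\}$, attach the subscript $j$ to the
objects of the previous subsection, and fix a large $j_0$.

\emph{Step 1: the set.}
For $j\ge j_0$ define
\[
K_j=\prod_{j_0\le i<j}a_i^{-1},\qquad r_j=\frac{j^{3/4}}{K_j},\qquad
X_{j_0}=\{0\},\qquad X_{j+1}=X_j+r_j\Lambda_j .
\]
We call the points of $z+r_j\Lambda_j$ the children of $z\in X_j$. Put
\[
\rho_{j+1}=\frac{r_j\eps_j}{R_j},\qquad
\rho_{j+1}'=\frac{\rho_{j+1}}{R_j},\qquad
\rho_{j_0}'=2R_{j_0}r_{j_0},\qquad\rho_{j_0}=R_{j_0}\rho_{j_0}',\qquad
T_j=K_j\rho_j^2 .
\]
We have $r_{j+1}/r_j=(1+o(1))a_j=\eps_jR_j^{-8+o(1)}$. Therefore
\begin{equation}\label{eq:scales}
\rho_j'\ge2R_jr_j,\qquad
\frac{T_{j+1}}{T_j}\le\frac{\eps_j^2}{a_jR_j^4}\le R_j^{-3}.
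\end{equation}
The closed balls of radius $\rho_{j+1}$ about the children of $z\in X_j$
are disjoint and lie in $B(z,2r_j)$. Hence
\[
\Sigma=\bigcap_j\bigcup_{z\in X_j}\overline{B(z,\rho_j)}
\]
is a Cantor set in $\Rr^m$.

The balls $B(z,2r_j)$, $z\in X_j$, are disjoint and cover $\Sigma$. Their
number is $\prod_{j_0\le i<j}\#\Lambda_i=r_j^{-D+o(1)}$, by
Lemma~\ref{lem:cell}(i). Also $\log r_{j+1}/\log r_j\to1$. The probability
measure on $\Sigma$ giving equal mass to the balls of each generation thus
assigns mass at most $r^{D-o(1)}$ to any ball of small radius $r$. It
follows that $\dim_H\Sigma=D$.

\emph{Step 2: a factor with curvature bounded below.}
For $z\in X_j$, with children denoted by $z'$, put
\[
F_z(x)=K_{j+1}r_j^2\,\psi_j\Bigl(\frac{x-z}{r_j}\Bigr),\qquad
G_z=F_z\oplus T_j,\qquad
Z_z=B(z,\rho_j)\setminus\bigcup_{z'}\overline{B(z',\rho_{j+1}')}.
\]
Since $(K_{j+1}r_j)^2j^{-3/2}a_j^2=1$, Lemma~\ref{lem:cell}(ii) gives
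$F_z\in\cA_1(Z_z)$, together with
\begin{align*}
F_z&=(1+O(\eta_j))K_j|x-z|^2&&\text{for }|x-z|\ge\rho_j',\\
F_z&=(1+O(\eta_j))K_{j+1}|x-z'|^2&&\text{for }|x-z'|\le\rho_{j+1}.
\end{align*}
By subharmonicity, $F_z\le2T_j$ on $B(z,\rho_j)$. Hence $G_z\in\cA_c(Z_z)$
with $c=c(k)$, by Lemma~\ref{lem:calculus}(i).

The regions $Z_z$ and $Z_{z'}$ overlap in the annulus
$\rho_{j+1}'<|x-z'|<\rho_{j+1}$. On its closure write
$Q=K_{j+1}|x-z'|^2$. By \eqref{eq:scales},
\[
G_z=(1+O(\eta_j))Q,\qquad G_{z'}=(1+O(\eta_j))(Q\oplus T_{j+1}).
\]
Now $Q\oplus T_{j+1}$ equals $(1+O(\eta_j))Q$ on the inner sphere and
$2^{-2k}Q$ on the outer sphere. Put $t_{j_0}=1$ and
$t_{j+1}=(1+C_2\eta_j)t_j$, where $C_2$ is a large constant independent of
$j_0$. The sequence $t_j$ is bounded. If $j_0$ is large, then
$t_{j+1}G_{z'}>t_jG_z$ on the inner sphere, and the opposite inequality
holds on the outer sphere. Likewise, the round factor
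$\frac14K_{j_0}(|x|^2+(\rho_{j_0}')^2)$ is smaller than the function $G_z$
of the initial point $z=0\in X_{j_0}$ on $|x|=\rho_{j_0}'$, and larger on
$|x|=\rho_{j_0}$.

Use $t_jG_z$ on $Z_z$, use the round factor on $\{|x|>\rho_{j_0}'\}$, and
take the maximum on overlaps. By Lemma~\ref{lem:calculus}(ii) this defines
a function $w\in\cA_\mu(\Rr^n\setminus\Sigma)$ for some $\mu>0$. It
satisfies
\begin{equation}\label{eq:w}
w\le CT_j\qquad\text{on }\overline{B(z,\rho_j)}\setminus\Sigma,
\quad z\in X_j .
\end{equation}
Since $T_j\to0$, extension by zero gives $w\in\cA(\Rr^n)$.

\emph{Step 3: approximate solutions.}
Let $\Omega_J=\Sn^n\setminus\bigcup_{z\in X_J}\overline{B(z,\rho_J)}$.
Mollify $w$ with a radial kernel at a sufficiently small scale. We obtain a
smooth $w_J\in\cA(\Rr^n)$ such that $w\le w_J\le2w$ and
$A[w_J]\succeq\mu I$ on $\overline{\Omega_J}\cap\Rr^n$. Near infinity $w_J$
is again a round factor. So $w_J^{-2}|dx|^2$ is a smooth metric on
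$\overline{\Omega_J}$, with Schouten spectrum in $\Gk$ and
$\sigma_k\ge\binom nk\mu^k$.

Put $\kappa_0=\mu^k$. The existence theorem gives a metric
$v_J^{-2}|dx|^2$ on $\Omega_J$ with $\sigma_k=\kappa_0$, where
$v_J\ge w_J$ and equality holds on $\partial\Omega_J$. Extend $v_J$ by
$w_J$ in the removed balls. Then $v_J\in\cA(\Rr^n)$ by
Lemma~\ref{lem:calculus}(ii).

\emph{Step 4: a uniform upper bound.}
We claim that, for $j_0\le j\le J$ and $z\in X_j$,
\begin{equation}\label{eq:induction}
v_J\le H_jK_j|x-z|^2\quad\text{on }\partial B(z,\rho_j),\qquad
H_j=C\prod_{j\le i<J}(1-\eta_i)^{-1}.
\end{equation}
For $j=J$ this follows from \eqref{eq:w}. Assume it for $j+1$, and let
$z\in X_j$. Then Lemma~\ref{lem:cell}(iii) applies to
$v_J(z+r_j\,\cdot\,)/(H_{j+1}K_{j+1}r_j^2)$ and gives
\[
v_J(x)\le H_jK_{j+1}r_j^2\,W_j\Bigl(\frac{x-z}{r_j}\Bigr)
\qquad\text{for }|x-z|\ge2r_j .
\]
As $\rho_j\ge R_jr_j$ and $K_{j+1}a_j=K_j$, Lemma~\ref{lem:cell}(i) yields
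\eqref{eq:induction} for $j$. The constants $H_j$ are bounded independently
of $j$ and $J$, because $\sum\eta_i<\infty$. The same lemma therefore gives
\begin{equation}\label{eq:upper}
v_J(x)\le j^{o(1)}K_j|x-z|^2
\qquad\text{for }|x-z|\ge2r_j,\ z\in X_j,\ j<J,
\end{equation}
uniformly in $J$.

\emph{Step 5: the limit and its completeness.}
The case $j=j_0$ of \eqref{eq:upper} and subharmonicity give
$w\le v_J\le C(1+|x|^2)$. The conformal factors relative to $g_{\Sn^n}$ are
thus locally uniformly bounded above and below on $\Sn^n\setminus\Sigma$.
For solutions of $\sigma_k=\kappa_0$ in $\Gk$, such bounds imply interior
$C^2$ bounds by Guan--Wang \cite{GW}. Higher derivatives are then
controlled by the Evans--Krylov and Schauder estimates. A subsequence
converges smoothly to a conformal metric $g=v^{-2}|dx|^2$ on
$\Sn^n\setminus\Sigma$, with $\lambda(g^{-1}A_g)\in\Gk$ and
$\sigma_k(g^{-1}A_g)=\kappa_0$.

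The limit $v$ satisfies \eqref{eq:upper}. Hence a curve crossing the
annulus $2r_j<|x-z|<3r_j$, $z\in X_j$, has $g$-length at least
\[
\frac{j^{-o(1)}}{K_jr_j}=j^{-3/4-o(1)}.
\]
A curve leaving every compact subset of $\Sn^n\setminus\Sigma$ accumulates
at a point of $\Sigma$. It crosses one such annulus for every large $j$,
and these annuli are disjoint. Its length is therefore infinite, so $g$ is
complete. Multiplying $g$ by a constant changes $\kappa_0$ to $\kappa$.
\end{proof}

\begin{remark}[Optimality of the dimension bound]
For every $m>p_k(n)$, Theorems~\ref{thm:main} and~\ref{thm:sharp} identify
$D_k(n,m)$ as the maximum of $\dim_H(\Sigma\cap N^m)$. For $m<p_k(n)$ the
trivial value $D_k(n,m)=m$ is attained by the product metric, and for
$m=p_k(n)$, $k=2$, by the examples of \cite[Theorem~1.2]{LLM}. We do not
decide whether $\Sigma\cap N$ must have zero Hausdorff measure in the
critical dimension $D_k(n,m)$ when $m>p_k(n)$.
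\end{remark}

\end{document}
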